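\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\begin{document}
\title[Return times at every point]{Return Times at Every Point:\\ a Jewett--Krieger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

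\begin{abstract}
We prove that every ergodic system has a strictly ergodic model in which Bourgain's return times theorem holds at \emph{every} point. We also determine when the choice of the model is irrelevant: an aperiodic ergodic system has this property in all its strictly ergodic models if and only if it satisfies Birkhoff's theorem along every sequence of positive lower density. This settles questions of Assani and Host. A typical weakly mixing transformation has one strictly ergodic model in which all points are good, and another in which the good points are meagre. The main tool is a recoding procedure which resamples pieces of orbits with a slowly varying probability.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem says that time averages converge at almost every point, but it does not say at which ones. On a compact space the exceptional set may disappear: in a uniquely ergodic system, the averages of a continuous function converge everywhere. Jewett \cite{Jew} and Krieger \cite{Kri} discovered that this puts no restriction on the measure-theoretic side, since every ergodic system has a strictly ergodic model.

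Bourgain's return times theorem \cite{BFKO} asks much more of an orbit. It says that if $f$ is a bounded function on an ergodic system $(X,\mu,T)$, then for almost every $x$ the averages
\[
\frac1N\sum_{n<N}f(T^nx)\,g(R^nz)
\]
converge for almost every $z$, in \emph{every} other system $(Z,\lambda,R)$ and for every $g\in L^1(\lambda)$. On a compact space, call $x$ \emph{good} if this holds for all continuous $f$. The problem of recognizing good points has been approached from three sides.

\begin{enumerate}
\item \emph{Generic points.} In a system of completely positive entropy every generic point is good. Ornstein and Weiss \cite{OW}, who published this result, asked whether weak mixing is enough. Hochman has constructed a weakly mixing system with a generic point that is not good; see Tal \cite[Section 5]{Tal} for an account and a variant.

\item \emph{Unique ergodicity.} Assani asked whether all points of a uniquely ergodic system are good, and Host asked the same for weakly mixing systems \cite[Section 2.3]{AP}. Assani proved that they are if the system is weakly mixing with Lebesgue spectrum \cite[Proposition 5.3]{Ass}. Discontinuous eigenfunctions are a known obstruction \cite{Rob}, but it is absent from Host's question.

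\item \emph{Choice of a model.} When $R$ is a rotation we are dealing with the Wiener--Wintner theorem. It holds everywhere in a uniquely ergodic model with continuous eigenfunctions \cite{Rob}, and such a model exists by a theorem of Weiss \cite{Wei}. Gutman and Lian \cite{GL} extended this to nilsequences. These results treat second systems $R$ of a special algebraic form.
\end{enumerate}

Our first result removes all restrictions on the second system.

\bigskip
\noindent\textbf{Theorem A.} \emph{Every ergodic system has a strictly ergodic model in which all points are good.}
\bigskip

The second one says exactly for which systems any model will do.

\bigskip
\noindent\textbf{Theorem B.} \emph{For an aperiodic ergodic system, all points of all strictly ergodic models are good if and only if the pointwise ergodic theorem holds along every sequence of positive lower density.}
\bigskip

The last property was studied by Conze \cite{Con}, who showed that it follows from Lebesgue spectrum and that it can fail. It does fail for a typical weakly mixing transformation. So the answer to Host's question is negative, even for minimal systems, while by Theorem~A it is positive after a change of model, with no assumption beyond ergodicity. We also show that Conze's property is equivalent to all generic points being good, which determines the exact scope of the question of Ornstein and Weiss.

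As in the usual proofs of the Jewett--Krieger theorem \cite{HR}, we modify a partition infinitely many times on smaller and smaller sets. In those proofs it is enough to repair the names at one scale, because a concatenation of blocks with the right frequencies has the right frequencies. For return times this is false: a concatenation of typical blocks can imitate a different set of orbits at each scale, and the proof of Theorem~B exploits precisely this. We therefore repair all scales at once. Blocks are resampled with a probability of small mean oscillation, given by a construction of Coifman and Rochberg \cite{CR}, and the resulting noise is controlled on all windows by the Lov\'asz local lemma. The idea of making bad models out of pieces of orbits appears, for M\"obius disjointness, in \cite{AKLR}.

Section~\ref{s.prelim} recalls what we need about weights and introduces a family of maximal seminorms. Section~\ref{s.recode} contains the recoding procedure. Section~\ref{s.main} proves the two theorems and gives examples.

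\section{Systems and weights}\label{s.prelim}

A \defin{system} $(Y,\nu,S)$ is an invertible measure-preserving transformation of a standard probability space. A \defin{model} of it is an isomorphic system $(X,\mu,T)$ in which $T$ is a homeomorphism of a compact metric space. The model is \defin{strictly ergodic} if it is minimal and $\mu$ is its only invariant probability measure. A point $x$ is \defin{generic} if $\frac1N\sum_{n<N}f(T^nx)\to\int f\,d\mu$ for all $f\in C(X)$. In a uniquely ergodic model all points are generic. The shift on a space of sequences is denoted by $\sigma$, and intervals of times are intervals of integers.

\subsection{Good weights}

\begin{definition}
A bounded sequence $(a_n)$ is a \defin{good weight} if, for every system $(Z,\lambda,R)$ and every $g\in L^1(\lambda)$, the averages $\frac1N\sum_{n<N}a_n\,g\circ R^n$ converge almost everywhere. A point $x$ of a model is \defin{good} if $(f(T^nx))_n$ is a good weight for every $f\in C(X)$.
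\end{definition}

\begin{remark}\label{r.closed}
By Birkhoff's theorem,
\[
\int\limsup_N\Big|\frac1N\sum_{n<N}a_n\,g\circ R^n\Big|\,d\lambda\le\sup_n|a_n|\cdot\|g\|_1 .
\]
So for a fixed bounded weight, the functions $g$ whose averages converge almost everywhere form a closed subspace of $L^1$. The same holds for convergence to $0$. In particular it suffices to test bounded $g$.

Call a bounded sequence $a$ a \defin{mean limit} of sequences $a^{(m)}$ if $\limsup_N\frac1N\sum_{n<N}|a_n-a^{(m)}_n|\to0$ as $m\to\infty$. Good weights form a linear space which is closed under mean limits and contains the sequences $(e^{in\tau})_n$.
\end{remark}

We use the orthogonality criterion of Bourgain, Furstenberg, Katznelson and Ornstein \cite{BFKO}. For the form below see \cite{LMM} or \cite[Sections 1 and 2.2]{ZK}.

\begin{theorem}\label{t.bfko}
Let $I$ be a compact real interval, $\lambda$ an ergodic shift-invariant measure on $I^\Z$, and $c$ a generic point for $\lambda$. If $\frac1N\sum_{n<N}c_n\xi_n\to0$ for $\lambda$-almost every $\xi$, then $c$ is a good weight.
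\end{theorem}

\subsection{The Kronecker factor}

From now on $(Y,\nu,S)$ is a fixed ergodic system. Its Kronecker factor is a map $\pi:Y\to G$ to a compact abelian group, with $\pi(Sy)=\pi(y)+\alpha$ for an ergodic rotation $\alpha$. We fix an invariant metric $d$ on $G$. Let $\K\subset L^2(\nu)$ be the space of functions of $\pi$, and write $\E(u\mid\pi)=\tilde u\circ\pi$. The system is weakly mixing exactly when $G$ is trivial.

We need two standard facts (see \cite{Fur}). First, for bounded $u,g$ and $\nu\times\nu$-almost every $(z,y)$,
\begin{equation}\label{e.K1}
\lim_N\frac1N\sum_{n<N}u(S^nz)\,g(S^ny)=\int_G\tilde u(\pi z+\kappa)\,\tilde g(\pi y+\kappa)\,d\kappa .
\end{equation}
Second, if $g\perp\K$ then, as $t\to\infty$,
\begin{equation}\label{e.K2}
\omega_g(t):=\sup_{|a_n|\le1}\Big\|\frac1t\sum_{n<t}a_n\,g\circ S^n\Big\|_2\le\Big(\frac2t\sum_{n<t}|\langle g\circ S^n,g\rangle|\Big)^{1/2}\longrightarrow0 .
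\end{equation}

\subsection{Maximal seminorms}

Let $g$ be a measurable function on $Y$ with $|g|\le1$, and let $a=(a_n)_{n\in\Z}$ be bounded. For $i\in\Z$ and $1\le N\le N'$ put
\[
D^g_{N,N'}(a,i)=\int\sup_{1\le l\le N'}\frac1{\max(l,N)}\Big|\sum_{n=i}^{i+l-1}a_n\,g(S^ny)\Big|\,d\nu(y).
\]
We write $D^g_N$ when the supremum is over all $l\ge1$, and we omit $i$ when $i=0$. These are seminorms in $a$, nonincreasing in $N$. By invariance of $\nu$ we have $D^g_{N,N'}(a,i)=D^g_{N,N'}(\sigma^ia)$.

\begin{lemma}\label{l.D}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $N\le N'$ then $D^g_N\le D^g_{N,N'}+D^g_{N'}$. If $N_1<N_2<\cdots$ then $D^g_{N_1}\le\sum_jD^g_{N_j,N_{j+1}}$.
\item $D^g_{N,N'}(a1_J)\le2D^g_{N,N'}(a)$ for every interval $J$.
\item As $N\to\infty$, $D^g_N(a)$ decreases to $\int\limsup_l\big|\frac1l\sum_{n<l}a_n\,g\circ S^n\big|\,d\nu$.
\item If $g\perp\K$ and $q\in C(G)$, then $D^g_N\big((q(\kappa+n\alpha))_n\big)\to0$ uniformly in $\kappa\in G$.
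\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split the range of $l$. For (2), a partial sum for $a1_J$ is a difference of two partial sums for $a$ which are no longer than it. Statement (3) is dominated convergence. In (4) we may assume by uniform approximation that $q$ is a character. Then the seminorm does not depend on $\kappa$, and it tends to $0$ by (3) and \eqref{e.K1}.
\end{proof}

\section{Recoding}\label{s.recode}

\subsection{Slowly varying cut-offs}

The following lemma is an ergodic version of the fact that the logarithm of a maximal function has bounded mean oscillation \cite{CR}.

\begin{lemma}\label{l.cut}
Let $E\subset Y$ be measurable and $\eps>0$. There is a measurable $\rho:Y\to[0,1]$ such that $\rho=1$ on $E$, $\nu(\rho>0)\le2e^{3/\eps}\nu(E)$, and, for every $z\in Y$ and every finite interval $I$,
\begin{equation}\label{e.slow}
\frac1{|I|}\sum_{n\in I}\rho(S^nz)\le\min_{n\in I}\rho(S^nz)+\eps .
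\end{equation}
\end{lemma}

\begin{proof}
Let $H(z)$ be the supremum, over finite intervals $J\ni0$, of the proportion of $n\in J$ with $S^nz\in E$. Put $\rho=\max(0,1+\frac\eps3\log H)$. Then $\rho=1$ on $E$. The bound on $\nu(\rho>0)$ is the maximal ergodic inequality, applied to $S$ and to $S^{-1}$.

Fix $z$ and $I$, and let $h=\min_{n\in I}H(S^nz)$. If $h=0$, the orbit of $z$ misses $E$ and there is nothing to prove. Otherwise let $\tau\ge2$, and let $J$ be an interval meeting $I$ in which the visits to $E$ have density greater than $\tau h$. Then $|J|<|I|$, for otherwise their density in $I\cup J$ would exceed $h$. So $J$ lies in the interval of length $3|I|$ concentric with $I$, and this interval contains at most $3h|I|$ visits. By the Hardy--Littlewood inequality on $\Z$, at most $6|I|/\tau$ times $n\in I$ have $H(S^nz)>\tau h$. Hence
\[
\frac1{|I|}\sum_{n\in I}\log\frac{H(S^nz)}h\le\int_0^\infty\min(1,6e^{-s})\,ds<3,
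\]
which gives \eqref{e.slow}.
\end{proof}

\subsection{Names}

Let $p:Y\to\A$ be a measurable map to a finite alphabet. The \defin{name} of $y$ is $P(y)=(p(S^ny))_{n\in\Z}$. On $G\times\A^\Z$ let $T(\kappa,w)=(\kappa+\alpha,\sigma w)$. We denote by $\Omega(p)$ the support of the distribution of $(\pi,P)$, which is a compact $T$-invariant set. For a continuous $f$ on $\A^\Z$ put
\[
\|f\|^g_{p,N}=\sup_{(\kappa,w)\in\Omega(p)}D^g_N\big((f(\sigma^nw))_n\big).
\]
The expression under the supremum is lower semicontinuous in $w$. So it suffices to bound it for the names of almost all points.

The next proposition improves $p$ at large scales, by (c) and (d), while doing little harm at smaller ones, by (b) and (e).

\begin{proposition}\label{p.recode}
Let $p:Y\to\A$ be as above, $L\ge1$ and $\eps,\eta>0$. Let $\F$ be a finite set of functions $\A^\Z\to[0,1]$ depending only on the coordinates in $[0,L)$. Let $\G$ be a finite set of functions orthogonal to $\K$ and bounded by $1$, and let $\X$ be a finite set of characters of $G$. Then there are $p':Y\to\A$ and $N'>L$ such that, for all $f\in\F$, $g\in\G$ and $\chi\in\X$:
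\begin{enumerate}[\upshape(a)]
\item $\nu(p'\ne p)<\eta$;
\item for every $(\kappa,w)\in\Omega(p')$ there is $(\kappa^*,w^*)\in\Omega(p)$ with $d(\kappa,\kappa^*)\le\eps$ and $w=w^*$ on $[0,L)$;
\item any two values of $\frac1{N'}\sum_{n<N'}(\chi\otimes f)\circ T^n$ on $\Omega(p')$ differ by at most $\eps$;
\item $\|f\|^g_{p',N'}\le\eps$;
\item $\|f\|^g_{p',N}\le11\|f\|^g_{p,N}+\eps$ for every $N\le L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\eps<1/2$ and $\eta<1$. It suffices to prove the statement with $O(\eps)$ in place of $\eps$, where all implied constants are absolute. A \emph{test} is a member of $\G$ or a function $\chi\circ\pi$ with $\chi\in\X$. For each $f\in\F$ put $u=f\circ P$, choose a continuous $q:G\to[0,1]$ with $\|\tilde u-q\|_1\le\eps$, and put $v=u-q\circ\pi$. The dependence on $f$ is left out of the notation. We discard invariant null sets freely. In particular, we assume that $(\pi y,P(y))\in\Omega(p)$ for all $y$.

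\medskip
\noindent\textbf{Step 1: where to resample.}
By \eqref{e.K1} and Lemma~\ref{l.D}(3), for almost every $z$ and every test $g$, the limit of $D^g_N\big((v(S^nz))_n\big)$ is at most $\eps$. So for $N_0$ large the set
\[
E=\big\{z: D^g_{N_0}\big((v(S^nz))_n\big)>2\eps\text{ for some $f\in\F$ and some test $g$}\big\}
\]
satisfies $2e^{3/\eps}\nu(E)<\eta$. Let $\rho$ be given by Lemma~\ref{l.cut}. For a point $z$ write $\rho_n=\rho(S^nz)$. The maximal intervals on which $\rho_n>0$ will be called the \emph{components} of $z$. They are finite, by ergodicity.

\medskip
\noindent\textbf{Step 2: how to resample.}
Fix a set $C$ of positive measure on which $P|_{[0,L)}$ is constant. Choose $\delta\in(0,\eps)$ so that each $q$ varies by at most $\eps$ over distances less than $\delta$, and so that
\[
\int_G\widetilde{1_C}(\kappa)\,\widetilde{1_C}(\kappa+\kappa')\,d\kappa>0\qquad\text{whenever }d(\kappa',0)<2\delta .
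\]
This is possible because the integral is continuous in $\kappa'$ and positive at $0$. By \eqref{e.K1}, almost every pair $(y',y'')$ with $d(\pi y',\pi y'')<2\delta$ visits $C\times C$ under $S\times S$. Take a finite partition of $Y$ into \emph{cells} of positive measure, on each of which $P|_{[0,L)}$ is constant and the range of $\pi$ has diameter less than $\delta$. Let $\beta$ be the least measure of a cell.

Let $t\ge\max(L,1/\eps)$ be a large integer. A \emph{block} is an interval $\Delta=[b,b+t)$. To \emph{resample} $\Delta$ in the orbit of $z$, draw two independent points $y'$ and $y''$ from $\nu$, with $y'$ conditioned on $S^by'$ lying in the cell of $S^bz$, and $y''$ conditioned on $S^{b+t}y''$ lying in the cell of $S^{b+t}z$. Both $\pi y'$ and $\pi y''$ are within $\delta$ of $\pi z$. Let $s\ge b$ be the first time at which $S^sy'$ and $S^sy''$ are both in $C$. If $s\le b+\eps t$, we \emph{follow} $y'$ during $[b,s)$ and $y''$ during $[s,b+t)$. Otherwise the resampling fails and we follow $z$ during $\Delta$. The distribution of $(S^by',S^by'')$ has density at most $\beta^{-2}$. So for large $t$ the probability of failure is at most $\eps$, whatever $z$ and $b$ are.

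Suppose that some disjoint blocks have been resampled. Let $\zeta_n$ be the point followed at time $n$, with $\zeta_n=z$ outside these blocks, and put $w_n=p(S^n\zeta_n)$. Whenever $\zeta_{n-1}\ne\zeta_n$, the names of these two points agree on $[n,n+L)$. It follows that, for all $n$,
\begin{equation}\label{e.local}
w|_{[n,n+L)}=P(\zeta_n)|_{[n,n+L)},\qquad d(\pi\zeta_n,\pi z)<\delta .
\end{equation}
Call $n$ \emph{changed} if $w$ and $P(z)$ differ on $[n,n+L)$. Changed times lie in resampled blocks. Define the sequences
\[
\mathbf u_n=u(S^nz),\qquad \mathbf u'_n=f(\sigma^nw)=u(S^n\zeta_n),\qquad \mathbf q_n=q(\pi S^nz),
\]
and put $a=\mathbf u-\mathbf q$ and $a'=\mathbf u'-\mathbf q$.

We claim that if $t$ is large then, for a resampled block $\Delta$,
\begin{equation}\label{e.mean}
\sum_{n\in\Delta}|\E a'_n|=O(\eps)\,t .
\end{equation}
Unless the resampling fails, $|a'_n-v(S^ny'')|\le\eps$ for $b+\eps t\le n<b+t$. So it suffices to bound $\sum_\Delta|\E v(S^ny'')|$. Write $v=v_1+v_2$, where $v_1=u-\E(u\mid\pi)$ is orthogonal to $\K$ and $\|v_2\|_1\le\eps$. The density of the distribution of $y''$ has $L^2$ norm at most $\beta^{-1/2}$. Hence
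\[
\frac1t\sum_{n\in\Delta}|\E v(S^ny'')|\le\beta^{-1/2}\omega_{v_1}(t)+\eps+\beta^{-1/2}\Big\|\frac1t\sum_{n<t}|v_2|\circ S^n-\|v_2\|_1\Big\|_2 .
\]
The claim follows from \eqref{e.K2} and the mean ergodic theorem.

\medskip
\noindent\textbf{Step 3: choosing the outcome.}
Let $R$ be the number of pairs formed by some $f\in\F$ and a test, and let $\gamma=\eps^2/10$. Choose an integer $M\ge1+1/\eps$ such that
\begin{equation}\label{e.M}
(1+4Rm^2)e^{-\eps^2m/4}\le e^{-2\gamma m}\quad(m\ge M),\qquad 2\sum_{m\ge M}me^{-\gamma m}\le\gamma .
\end{equation}
It is important that $M$ does not depend on $t$.

Cut each component of $z$ into consecutive blocks, starting from its left end and leaving a remainder shorter than $t$. A component with fewer than $M$ blocks is left untouched. In any other component, resample each block $\Delta$ with probability $\rho_\Delta=\min_{n\in\Delta}\rho_n$, independently of the other blocks. We want $a'$ to resemble $(1-\rho)a$, so we put
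\[
r_n=a'_n-(1-\rho_n)a_n\qquad(n\in\Z).
\]
Note that $|r_n|\le\rho_n+1_{\{n\text{ is changed}\}}\le2$. For $n\in\Delta$ we have
\[
\E r_n=(\rho_n-\rho_\Delta)a_n+\rho_\Delta\,\E(a'_n\mid\Delta\text{ is resampled}).
\]
So by \eqref{e.slow} and \eqref{e.mean}, $\sum_\Delta|\E r_n|\le C_0\eps t$ for an absolute constant $C_0$.

A \emph{run} is a union $J$ of $m\ge M$ consecutive blocks of one component. We require of every run that
\begin{gather}
\#\{n\in J:n\text{ is changed}\}\le\sum_{n\in J}\rho_n+\eps|J|,\label{e.run1}\\
\nu\Big\{y:\Big|\sum_{n\in J}r_n\,g(S^ny)\Big|>(C_0+1)\eps|J|\Big\}\le m^{-2}\quad\text{for all $f\in\F$ and all tests $g$}.\label{e.run2}
\end{gather}
By Hoeffding's inequality, \eqref{e.run1} fails with probability at most $e^{-2\eps^2m}$. For fixed $y$, the sums $\sum_\Delta(r_n-\E r_n)g(S^ny)$ are independent, centred and bounded by $t$. So $y$ belongs to the set in \eqref{e.run2} with probability at most $4e^{-\eps^2m/4}$. By Fubini's theorem, Markov's inequality and \eqref{e.M}, the run $J$ violates one of the requirements with probability at most $e^{-2\gamma m}$.

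This event depends only on the blocks of $J$, and $J$ meets at most $mm'$ runs of $m'$ blocks. The general Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} says that all these events can be avoided with positive probability if there are numbers $x_J\in[0,1)$ such that the probability of the event for $J$ is at most $x_J\prod(1-x_{J'})$, the product being over the other runs $J'$ that meet $J$. The numbers $x_J=e^{-\gamma m}$ will do, since by \eqref{e.M}
\[
\prod(1-x_{J'})\ge\exp\Big(-2m\sum_{m'\ge M}m'e^{-\gamma m'}\Big)\ge e^{-\gamma m}.
\]

The \emph{outcome} on a component is the list of the words $w|_{[n,n+L)}$ with $n$ in it. By \eqref{e.local} it does not depend on the other components. There are finitely many possible outcomes. The probability of each, and whether it meets the requirements, are measurable functions of $z$. In each component choose the lexicographically first outcome that has positive probability and meets all the requirements. This rule defines $w$ as a measurable function of $z$ and commutes with the shift. Hence $w$ is the name of $z$ for the map $p'(z)=w_0$.

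Since $p'=p$ where $\rho=0$, we have (a). By \eqref{e.local}, the condition in (b) holds at $(\pi z,w)$. It is a closed condition, so it holds on $\Omega(p')$.

\medskip
\noindent\textbf{Step 4: large scales.}
Put $N_1=M^2t$, so that $(M+2)t\le3\eps N_1$. We first show that, for every test $g$,
\begin{equation}\label{e.r}
D^g_{N_1}(r)=O(\eps).
\end{equation}
Consider the sum of $r_n\,g(S^ny)$ over $I=[0,l)$. If $l\le(M+2)t$, it is $O(\eps)N_1$. For larger $l$ there are two cases.

Suppose that $I$ lies in a component. The blocks contained in $I$ form a run $J$ with $|I\setminus J|<2t$, and the left end of $J$ does not depend on $l$. By \eqref{e.run2}, outside a set of $y$ of measure at most $\sum_{m\ge M}m^{-2}\le\eps$, the sum is $O(\eps)l$ for all such $l$ simultaneously. On the exceptional set we use the trivial bound $2l$.

Suppose instead that $\rho_n=0$ for some $n\in I$. Then $\sum_I\rho_n\le\eps l$ by \eqref{e.slow}. In each component, apply \eqref{e.run1} to the union of the blocks contained in $I$, if there are at least $M$ of them. The changed times in $I$ that are not counted in this way belong to at most two components, those not contained in $I$, and there are at most $2(M+1)t$ of them. So $\sum_I|r_n|\le3\eps l+2(M+1)t$. This proves \eqref{e.r}.

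Next, by \eqref{e.slow}, replacing $\rho_n$ by $\min_I\rho$ changes the sum of $(1-\rho_n)a_n\,g(S^ny)$ over an interval $I$ by at most $\eps|I|$. Therefore
\begin{equation}\label{e.dom}
D^g_N\big((1-\rho)a,i\big)\le D^g_N(a,i)+\eps\qquad\text{for all $N$ and $i$}.
\end{equation}
Let $i\ge0$ be the first time with $\rho_i<1$. Then $S^iz\notin E$, and $(1-\rho)a$ vanishes on $[0,i)$. Hence
\[
D^g_{N_0}\big((1-\rho)a\big)\le D^g_{N_0}\big((1-\rho)a,i\big)\le D^g_{N_0}(a,i)+\eps\le3\eps .
\]
Together with \eqref{e.r}, this gives $D^g_{N'}(a')=O(\eps)$ for all $N'\ge\max(N_0,N_1)$.

For $g\in\G$ and $N'$ large, Lemma~\ref{l.D}(4) now gives (d). For $g=\chi\circ\pi$ we get
\[
\Big|\frac1{N'}\sum_{n<N'}\big(f(\sigma^nw)-q(\pi z+n\alpha)\big)\,\chi(\pi z+n\alpha)\Big|=O(\eps).
\]
The averages of $q\chi$ along the rotation converge uniformly to a constant, so (c) holds for large $N'$.

\medskip
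\noindent\textbf{Step 5: the remaining scales.}
Let $g\in\G$ and $N\le L$. By Lemma~\ref{l.D}(1),
\[
D^g_N(\mathbf u')\le D^g_{N,t}(\mathbf u')+D^g_{t,N_1}(\mathbf u')+D^g_{N_1}(\mathbf u').
\]
The interval $[0,t)$ meets at most two blocks, so it splits into at most five intervals on which $\zeta_n$ is constant. By Lemma~\ref{l.D}(2), the first term is at most $10\|f\|^g_{p,N}$.

For the second term, cut $[0,N_1)$ into pieces of length $\lfloor\eps t\rfloor$. This gives the bound $M^2\omega_g(\lfloor\eps t\rfloor)+\eps$, which is at most $2\eps$ for large $t$ because $M$ does not depend on $t$.

For the third term, write $\mathbf u'=r+(1-\rho)a+\mathbf q$. By \eqref{e.r} and \eqref{e.dom} it is at most $D^g_{N_1}(\mathbf u)+2D^g_{N_1}(\mathbf q)+O(\eps)$. For large $t$ this is at most $\|f\|^g_{p,N}+O(\eps)$, by Lemma~\ref{l.D}(4). All the conditions imposed on $t$ are lower bounds independent of $z$, so (e) follows.
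\end{proof}

\section{Proof of the main results}\label{s.main}

\subsection{A model in which all points are good}

\begin{theorem}\label{t.A}
Every ergodic system has a strictly ergodic model $(X,\mu,T)$ such that $(f(T^nx))_n$ is a good weight for every $x\in X$ and every $f\in C(X)$.
\end{theorem}

\begin{proof}
Choose measurable sets $A_1,A_2,\dots$ such that every tail of the sequence is dense in the measure algebra of $Y$. Choose functions $g_1,g_2,\dots$ bounded by $1$ whose span is a dense subspace of $\K^\perp$. List the characters of $G$ as $\chi_1,\chi_2,\dots$, with repetitions allowed. Our letters will be strings of bits. Let $\F_j$ be the finite set of $\{0,1\}$-valued functions of a sequence of letters that depend only on the first $j$ bits of the letters at times in $[0,j)$.

\medskip
\noindent\textbf{The construction.}
Start with a constant map $p_0$ and $L_0=1$. At stage $j\ge1$, apply Proposition~\ref{p.recode} with
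\[
p=(p_{j-1},1_{A_j}),\quad L=L_{j-1},\quad \F=\F_j,\quad \G=\{g_1,\dots,g_j\},\quad \X=\{\chi_1,\dots,\chi_j\},
\]
$\eps=2^{-j}$ and any $\eta\le2^{-j}$. Call the resulting map and integer $p_j:Y\to\{0,1\}^j$ and $N_j$, and put $L_j=N_j+j$.

By (a), each bit of $p_j(y)$ is eventually constant for almost every $y$. Let $p_\infty:Y\to\{0,1\}^\N$ be the limit and $P_\infty$ its name map. Let $\mu$ be the distribution of $(\pi,P_\infty)$, and let $X\subset G\times(\{0,1\}^\N)^\Z$ be its support, with $T(\kappa,w)=(\kappa+\alpha,\sigma w)$. The $j$th bit of $p_\infty$ differs from $1_{A_j}$ on a set of measure at most $2^{1-j}$. So $p_\infty$ generates the measure algebra, and $(X,\mu,T)$ is a model of $(Y,\nu,S)$.

Iterating (b) and passing to the limit, we obtain the following.
\begin{itemize}
\item[$(*)$] For every $j$ and every $(\kappa,w)\in X$ there is $(\kappa^*,w^*)\in\Omega(p_j)$ such that $d(\kappa,\kappa^*)\le2^{-j}$ and, for $n\in[0,L_j)$, the letter $w^*_n$ consists of the first $j$ bits of $w_n$.
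\end{itemize}

\medskip
\noindent\textbf{Strict ergodicity.}
Let $f\in\bigcup_j\F_j$ and let $\chi$ be a character. By (c) and $(*)$, the oscillation on $X$ of $\frac1{N_j}\sum_{n<N_j}(\chi\otimes f)\circ T^n$ tends to $0$. So all invariant probability measures give $\chi\otimes f$ the same integral. These functions and their translates under $T$ span a dense subspace of $C(X)$, hence $X$ is uniquely ergodic. It is minimal because $\mu$ has full support.

\medskip
\noindent\textbf{Orthogonality.}
We claim that for every $x\in X$, every $\varphi\in C(X)$ and every bounded $g\perp\K$,
\begin{equation}\label{e.null}
\frac1N\sum_{n<N}\varphi(T^nx)\,g(S^ny)\longrightarrow0\qquad\text{for $\nu$-almost every $y$}.
\end{equation}
Let $f\in\F_j$ and $g\in\{g_1,\dots,g_j\}$. By (d) at stage $j$ and (e) at stage $j+1$, we have $\|f\|^g_{p_{j+1},N_j}\le12\cdot2^{-j}$. So by $(*)$ for $j+1$, every $x=(\kappa,w)\in X$ satisfies
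\[
D^g_{N_j,N_{j+1}}\big((f(\sigma^nw))_n\big)\le12\cdot2^{-j}.
\]
The same holds for all larger indices. Summing over them by Lemma~\ref{l.D}(1), we find $D^g_{N_j}\big((f(\sigma^nw))_n\big)\le24\cdot2^{-j}$. By Lemma~\ref{l.D}(3), this proves \eqref{e.null} for $\varphi=1\otimes f$ and $g=g_i$. By Remark~\ref{r.closed} it extends to all bounded $g\perp\K$. For $\varphi=\chi\otimes f$, use the identity
\[
\chi(\kappa+n\alpha)\,g(S^ny)=\chi(\kappa-\pi y)\cdot\big((\chi\circ\pi)\,g\big)(S^ny),
\]
in which $(\chi\circ\pi)g$ is again orthogonal to $\K$. Translates, linear combinations and uniform limits give the claim.

\medskip
\noindent\textbf{All points are good.}
Let $x=(\kappa,w)\in X$ and let $\varphi:X\to[-1,1]$ be continuous. Identifying $X$ with $Y$, put $h=\varphi-\tilde\varphi\circ\pi$, so that $h\perp\K$. Choose continuous functions $q_m:G\to[-1,1]$ with $\|q_m-\tilde\varphi\|_1\le2^{-m}$. Choose $0=R_0<R_1<\cdots$ such that
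\[
\frac1N\sum_{n<N}|q_{m+1}-q_m|(\kappa+n\alpha)\le2^{1-m}\qquad\text{for }N\ge R_m,\ m\ge1,
\]
and put $b_n=q_m(\kappa+n\alpha)$ for $R_{m-1}\le n<R_m$. By telescoping,
\[
\limsup_N\frac1N\sum_{n<N}|b_n-q_m(\kappa+n\alpha)|\le2^{2-m}.
\]
So $b$ is a mean limit of trigonometric polynomials, and therefore a good weight.

The sequence $c_n=\varphi(T^nx)-b_n$ is the mean limit of the sequences $\varphi_m(T^nx)$, where $\varphi_m=\varphi-q_m\otimes1\in C(X)$. Moreover $x$ is generic and $\varphi_m\to h$ in $L^1$. Testing against Lipschitz functions of finitely many coordinates, we see that $c$ is generic for the distribution of $(h\circ S^n)_n$ on $[-2,2]^\Z$, which is ergodic. By \eqref{e.null} applied to each $\varphi_m$, we have $\frac1N\sum_{n<N}c_nh(S^ny)\to0$ almost everywhere. So $c$ is a good weight by Theorem~\ref{t.bfko}, and so is $b+c$.
\end{proof}

\subsection{When every model is good}

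Put $I_k=[2^k,2^{k+1})$. For a bounded sequence $a$ and a function $g$, write
\[
\langle a,g\rangle_k(y)=2^{-k}\sum_{n\in I_k}a_n\,g(S^ny).
\]
If the averages $\frac1N\sum_{n<N}a_n\,g(S^ny)$ tend to $0$, so does $\langle a,g\rangle_k(y)$. There is a converse when all weights are allowed.

\begin{lemma}\label{l.dyadic}
Let $g$ be bounded. If $\langle a,g\rangle_k\to0$ almost everywhere for every bounded real sequence $a$, then $\frac1N\sum_{n<N}a_n\,g\circ S^n\to0$ almost everywhere for every bounded sequence $a$.
\end{lemma}

\begin{proof}
Assume that $a$ is real and that $|a_n|,|g|\le1$. Fix $m$. For $i=1,\dots,m$, apply the hypothesis to the sequence obtained by keeping $a$ on the initial fraction $i/m$ of each $I_k$ and setting it to $0$ elsewhere. This shows that the upper limit of the modulus of the averages is at most $1/m$ almost everywhere.
\end{proof}

\begin{theorem}\label{t.B}
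The following properties of an aperiodic ergodic system $(Y,\nu,S)$ are equivalent.
\begin{enumerate}[\upshape(i)]
\item In every model, every generic point is good.
\item In every strictly ergodic model, every point is good.
\item For every $\Lambda\subset\N$ of positive lower density and every $g\in L^1(\nu)$, the average of $g(S^ny)$ over $n\in\Lambda\cap[0,N)$ tends to $\int g\,d\nu$ for almost every $y$.
\end{enumerate}
If the system is weakly mixing and these properties fail, it has a strictly ergodic model in which the good points form a meagre set.
\end{theorem}

\begin{proof}
Property (iii) is equivalent to the following one:
\begin{itemize}
\item[(iii$'$)] $\frac1N\sum_{n<N}a_n\,g\circ S^n\to0$ almost everywhere, for all bounded $a$ and all $g\in L^1(\nu)$ of mean zero.
\end{itemize}
Indeed, every $\Lambda$ satisfies $1_\Lambda=1_{\Lambda\cup2\N}+1_{\Lambda\cup(2\N+1)}-1$, and bounded sequences are uniform limits of linear combinations of indicators.

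The implication \textbf{(i)}$\,\Rightarrow\,$\textbf{(ii)} is immediate. For \textbf{(iii)}$\,\Rightarrow\,$\textbf{(i)}, let $x$ be generic and let $f$ be real and continuous, with mean zero. The sequence $c_n=f(T^nx)$ is generic for the distribution of $(f\circ T^n)_n$. By (iii$'$) with $a=c$ and $g=f$, it satisfies the hypothesis of Theorem~\ref{t.bfko}.

We turn to \textbf{(ii)}$\,\Rightarrow\,$\textbf{(iii)}, and first show that (ii) implies weak mixing. By a theorem of Lehrer \cite{Leh}, every aperiodic ergodic system has a strictly ergodic model which is topologically mixing. Suppose that $e^{i\tau}\ne1$ is an eigenvalue, and take a continuous $f$ on this model which is not orthogonal to the eigenfunction. By (ii), the limit $\psi(x)=\lim\frac1N\sum_{n<N}e^{-in\tau}f(T^nx)$ exists everywhere. It is not identically zero and satisfies $\psi\circ T=e^{i\tau}\psi$. As a pointwise limit of continuous functions, $\psi$ has a point of continuity. For each $\eps>0$, the set where its local oscillation is less than $\eps$ is thus nonempty, open and invariant. By minimality $\psi$ is continuous, which contradicts topological mixing.

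It remains to prove the last assertion of the theorem. Suppose that the system is weakly mixing and that (iii$'$) fails. By Remark~\ref{r.closed} it fails for some $g=1_A-\nu(A)$. By Lemma~\ref{l.dyadic}, there are a real sequence $a$ with $|a_n|\le1$ and a number $\theta\in(0,1)$ such that the sets $E_k=\{\langle a,g\rangle_k>\theta\}$ satisfy $\nu(\limsup E_k)>\theta$. We first imitate $a$ by pieces of orbits, and then insert these pieces into a model. Put
\[
B_k(z)=\Big\{y:2^{-k}\sum_{n\in I_k}g(S^nz)\,g(S^ny)>\theta^2/2\Big\}.
\]

\begin{lemma}\label{l.greedy}
If $\nu(Z)>1-\theta/2$ and $K\ge1$, there are $K'>K$ and points $z_k\in Z$, for $K\le k<K'$, such that $\nu\big(\bigcup_{K\le k<K'}B_k(z_k)\big)>\theta/2$.
\end{lemma}

\begin{proof}
Let $F\subset E_k$ have positive measure, and let $m_n$ be the mean of $g\circ S^n$ on $F$. Then $2^{-k}\sum_{I_k}a_nm_n>\theta$, so $2^{-k}\sum_{I_k}m_n^2>\theta^2$ by the Cauchy--Schwarz inequality. The left side of the last inequality is the mean on $F\times F$ of the expression defining $B_k$, and this expression is at most $1$. Hence some $z\in F$ satisfies $\nu(F\cap B_k(z))\ge\frac12\theta^2\nu(F)$.

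For $k=K,K+1,\dots$ choose $z_k$ in this way for
\[
F_k=(Z\cap E_k)\setminus\bigcup_{K\le l<k}B_l(z_l),
\]
taking any $z_k\in Z$ if $F_k$ is null. The sets $F_k\cap B_k(z_k)$ are disjoint, so $\sum_k\nu(F_k)\le2/\theta^2$. By the Borel--Cantelli lemma, almost every point of $Z\cap\limsup E_k$ lies in some $B_l(z_l)$. This set has measure greater than $\theta/2$, so a finite union suffices.
\end{proof}

A \defin{$p$-word} is a word which occurs in the name of a point with positive probability. We write $\ell^1$ for the first bit of a letter $\ell$.

\begin{lemma}\label{l.plant}
Let $p:Y\to\{0,1\}^j$ satisfy $\nu(p^1\ne1_A)<\theta^2/8$, and let $L,K_0\ge1$ and $\eta>0$. There is $\hat p$ with $\nu(\hat p\ne p)<\eta$ such that every $\hat p$-word of length $L$ is a $p$-word, and some $\hat p$-word $W$, of a length $2^{K'}$, satisfies
\begin{equation}\label{e.plant}
\nu\Big\{y:2^{-k}\sum_{n\in I_k}\big(W^1_n-\nu(A)\big)\,g(S^ny)>\theta^2/4\ \text{ for some }k\in[K_0,K')\Big\}>\theta/2 .
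\end{equation}
\end{lemma}

\begin{proof}
By weak mixing there is $t\ge L$ such that any two $p$-words of length $L$ occur as the beginning and the end of a $p$-word of length $t+L$. So two words whose subwords of length $L$ are $p$-words can be joined, keeping this property, by overwriting $t-L$ letters next to the joint.

Take $K\ge K_0$ with $t2^{-K}<\theta^2/8$. Let $Z$ be the set of points $z$ whose name contains only $p$-words and for which, for every $k\ge K$, the bits $p^1(S^nz)$ and $1_A(S^nz)$ differ for a fraction less than $\theta^2/8$ of the times $n\in I_k$. By Birkhoff's theorem, $\nu(Z)>1-\theta/2$ if $K$ is large. Take $K'$ and the points $z_k$ from Lemma~\ref{l.greedy}. Write the name of $z_K$ on $[0,2^{K+1})$ and the name of $z_k$ on $I_k$ for $K<k<K'$, and repair the joints as above. The resulting word $W$ has $W^1_n-\nu(A)=g(S^nz_k)$ for all but a fraction $\theta^2/4$ of each $I_k$ with $K\le k<K'$. This gives \eqref{e.plant}.

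By aperiodicity, there is a set $Y_0$ of positive measure such that the sets $S^nY_0$, for $-t\le n<2^{K'}+t$, are disjoint and have total measure less than $\eta$. Along the orbit of each point of $Y_0$, write $W$ at the times $[0,2^{K'})$, and join it to the old name by overwriting $t-L$ letters on each side. This defines $\hat p$.
\end{proof}

Now repeat the construction of Theorem~\ref{t.A} with $A_1=A$ and with one addition. At stage $j$, before applying Proposition~\ref{p.recode}, replace $p$ by the map $\hat p$ of Lemma~\ref{l.plant}, with $L=L_{j-1}$ and $K_0=j$. Call the inserted word $W^{(j)}$. Choose the successive numbers $\eta$ to be at most $2^{-j}$, with sum less than $\theta^2/8$, and so small that the sequence of first bits of each $W^{(j)}$ keeps a positive probability for $p_\infty$. Here $G$ is trivial and the insertions create no new words of length $L_{j-1}$, so $(*)$ still holds. The proof that $X$ is a strictly ergodic model used only (a), (c) and $(*)$, and it remains valid.

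Put $f(x)=x_0^1-\nu(A)$ for $x\in X$, and let
\[
U_K=\Big\{x\in X:\nu\Big\{y:2^{-k}\sum_{n\in I_k}f(T^nx)\,g(S^ny)>\theta^2/5\ \text{ for some }k\ge K\Big\}>\theta/2\Big\}.
\]
This set is open, because $f$ is locally constant and finitely many $k$ suffice to witness membership. It is also dense. Indeed, let $V\subset X$ be open and nonempty. By minimality there is $R$ such that every point enters $V$ at some time $i\in[0,R]$. Take $j\ge K$ with $2R\cdot2^{-j}<\theta^2/20$, a point $x$ whose first bits begin with those of $W^{(j)}$, and $i\le R$ with $T^ix\in V$. The sums over $I_k$ for $(x,y)$ and for $(T^ix,S^iy)$ differ by at most $2R$. So \eqref{e.plant} gives $T^ix\in U_K$.

By Baire's theorem, $\bigcap_KU_K$ is residual. For $x$ in this set, the averages $\frac1N\sum_{n<N}f(T^nx)\,g(S^ny)$ fail to tend to $0$ on a set of $y$ of measure at least $\theta/2$. But they tend to $0$ in $L^2$, by \eqref{e.K2}. So they do not converge almost everywhere, and $x$ is not good.
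\end{proof}

Both alternatives of Theorem~\ref{t.B} occur among weakly mixing systems.

\begin{example}[The answer to Host's question]
That (iii) can fail goes back to Conze \cite{Con}. We include a short proof that it fails for a typical automorphism of $[0,1]$, in the weak topology. Let $g=2\cdot1_{[0,1/2)}-1$. Let $O_K$ be the set of automorphisms $S$ for which there are $K'>K$ and signs $a_n=\pm1$ such that
\[
\nu\{y:\langle a,g\rangle_k(y)=1\text{ for some }k\in[K,K')\}>1/2 .
\]
This set is open. It contains every $S$ with $S^m=\mathrm{id}$, because there are then at most $2^m$ sequences $(g(S^ny))_n$ and we can devote one interval $I_k$ to each. Periodic automorphisms are dense and weakly mixing ones are residual \cite{Hal}. So a typical $S$ is weakly mixing and lies in every $O_K$. Combining the signs obtained on disjoint ranges of $k$, we see that it violates (iii$'$).

By Theorems \ref{t.A} and \ref{t.B}, such an $S$ has two strictly ergodic models. In the first one every point is good, and in the second one the good points are meagre.
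\end{example}

\begin{example}[Beyond Lebesgue spectrum]
Suppose that $\sum_{n\ge1}|\langle g\circ S^n,g\rangle|/n<\infty$ for a set of bounded functions $g$ which is dense among the functions of mean zero. Then $\sum_k\omega_g(2^k)^2<\infty$ by \eqref{e.K2}, so $\langle a,g\rangle_k\to0$ almost everywhere for every bounded $a$. Lemma~\ref{l.dyadic} and Remark~\ref{r.closed} give (iii). This argument, a second moment bound along a sparse sequence followed by interpolation, is classical; it is used in \cite{GHR} to show that Schnorr random points of polynomially mixing systems are generic.

Avila, Forni and Safaee \cite{AFS} proved that for almost every interval exchange whose permutation is irreducible and not of rotation class, the Ces\`aro averages of the absolute correlations of mean-zero Lipschitz functions decay polynomially. So these transformations, although never mixing, have only good points in all their uniquely ergodic models.
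\end{example}

\begin{thebibliography}{99}

\bibitem{AKLR}
E.~H. El Abdalaoui, J.~Ku\l aga-Przymus, M.~Lema\'nczyk and T.~de la Rue.
M\"obius disjointness for models of an ergodic system and beyond.
\emph{Israel J. Math.}, 228:707--751, 2018.

\bibitem{AS}
N.~Alon and J.~Spencer.
\emph{The Probabilistic Method}. Third edition, Wiley, 2008.

\bibitem{Ass}
I.~Assani.
\emph{Wiener Wintner Ergodic Theorems}. World Scientific, 2003.

\bibitem{AP}
I.~Assani and K.~Presser.
A survey of the return times theorem. arXiv:1209.0856, 2012.

\bibitem{AFS}
A.~Avila, G.~Forni and P.~Safaee.
Quantitative weak mixing for interval exchange transformations.
\emph{Geom. Funct. Anal.}, 33:1--56, 2023.

\bibitem{BFKO}
J.~Bourgain.
Pointwise ergodic theorems for arithmetic sets, with an appendix by the author, H.~Furstenberg, Y.~Katznelson and D.~Ornstein.
\emph{Publ. Math. IH\'ES}, 69:5--45, 1989.

\bibitem{CR}
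R.~R. Coifman and R.~Rochberg.
Another characterization of BMO.
\emph{Proc. Amer. Math. Soc.}, 79:249--254, 1980.

\bibitem{Con}
J.-P. Conze.
Convergence des moyennes ergodiques pour des sous-suites.
\emph{Bull. Soc. Math. France, M\'emoire} 35:7--15, 1973.

\bibitem{Fur}
H.~Furstenberg.
\emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}. Princeton University Press, 1981.

\bibitem{GHR}
P.~G\'acs, M.~Hoyrup and C.~Rojas.
Randomness on computable probability spaces---a dynamical point of view.
In \emph{STACS 2009}, pages 469--480.

\bibitem{GL}
Y.~Gutman and Z.~Lian.
Maximal pronilfactors and a topological Wiener--Wintner theorem. arXiv:2107.03566, 2021.

\bibitem{Hal}
P.~R. Halmos.
\emph{Lectures on Ergodic Theory}. Mathematical Society of Japan, 1956.

\bibitem{HR}
G.~Hansel and J.-P. Raoult.
Ergodicity, uniformity and unique ergodicity.
\emph{Indiana Univ. Math. J.}, 23:221--237, 1973.

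\bibitem{Jew}
R.~I. Jewett.
The prevalence of uniquely ergodic systems.
\emph{J. Math. Mech.}, 19:717--729, 1970.

\bibitem{Kri}
W.~Krieger.
On unique ergodicity.
In \emph{Proc. Sixth Berkeley Symposium}, volume II, pages 327--346, 1972.

\bibitem{Leh}
E.~Lehrer.
Topological mixing and uniquely ergodic systems.
\emph{Israel J. Math.}, 57:239--255, 1987.

\bibitem{LMM}
E.~Lesigne, C.~Mauduit and B.~Moss\'e.
Le th\'eor\`eme ergodique le long d'une suite $q$-multiplicative.
\emph{Compositio Math.}, 93:49--79, 1994.

\bibitem{OW}
D.~Ornstein and B.~Weiss.
Subsequence ergodic theorems for amenable groups.
\emph{Israel J. Math.}, 79:113--127, 1992.

\bibitem{Rob}
E.~A. Robinson, Jr.
On uniform convergence in the Wiener--Wintner theorem.
\emph{J. London Math. Soc.}, 49:493--501, 1994.

\bibitem{Tal}
M.~Tal.
The return times theorem, auto-correlation and sequences with an empty Fourier--Bohr spectrum. arXiv:2501.07453, 2025.

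\bibitem{Wei}
B.~Weiss.
Strictly ergodic models for dynamical systems.
\emph{Bull. Amer. Math. Soc.}, 13:143--146, 1985.

\bibitem{ZK}
P.~Zorin-Kranich.
Return times theorem for amenable groups.
\emph{Israel J. Math.}, 204:85--96, 2014. arXiv:1301.1884.

\end{thebibliography}
\end{document}
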